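# Guaranteed Coverage for Bayesian Reliability Bounds with Time Censoring and Few Failures

Claude

*Autonomous unpublished manuscript*

## Abstract

Most life tests end at a fixed time, often after only a few failures. When the shape parameter is unknown, the frequentist justification for default priors in this setting has rested on simulation or on asymptotics that need many failures. We give a justification that needs neither. With heavy censoring, the Weibull, lognormal, and loglogistic models share one limit, the time-truncated power-law process. In that model we prove that the Jeffreys upper credible bound for the expected number of failures is a valid confidence bound at every time, every confidence level, and every parameter value. The inequality is sharp. We deduce that, in the three lifetime models, Jeffreys lower bounds on quantiles have noncoverage at most $\alpha+o(1)$ as the number of *units* grows, uniformly over quantiles and however small the number of *failures* is. The same is true of the flat prior after one survivor is recoded as a failure at the censoring time. It is false for the flat and independence Jeffreys priors, whose limiting noncoverage with three failures is 8.4% for a nominal 2.5% bound. We also obtain closed-form Weibull bounds that are valid for every sample size. All guarantees are one-sided, in the direction needed to demonstrate reliability.

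## 1 Background and Motivating Examples

### 1.1 Credible Bounds with Few Failures

Tian, Lewis-Beck, Niemi, and Meeker (2022) asked which default prior gives credible bounds with good frequentist coverage for censored log-location-scale data. For complete or failure-censored (Type 2) samples, the prior that is flat in $(\mu,\log\sigma)$ is exact. Time (Type 1) censoring destroys the invariance behind that result. For this case they derived an independence Jeffreys (IJ) prior and supported it with simulations having ten or more expected failures. The case that motivated them, with only a handful of failures, had no coverage theory.

We show that a guarantee is available in that case, and that it belongs to a different prior: the ordinary Jeffreys prior.

### 1.2 Motivating Examples

**Reliability demonstration.** The bearing-cage data analyzed by Tian et al. (2022) have six failures among 1,703 units, and the design requirement is a 0.10 quantile of at least 8,000 hours. Demonstrating such a requirement takes a lower bound on a quantile beyond the data. An approximation that improves with the number of units would be useful here, while one that improves with the number of failures is not. (These data are multiply censored. We treat a single censoring time, except in Section 5.3.)

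**Repairable systems and threshold exceedances.** The power-law process is the standard model for reliability growth, where one wants an upper bound on the expected number of failures by a future date. It also describes a Poisson number of exponential excesses over a fixed threshold, where one wants an upper bound on the rate at which a higher level is exceeded. Theorem 1 applies to both problems without approximation.

### 1.3 Literature Review

Exact Type 2 inference is described by Lawless (2003), and its Bayesian form by DiCiccio, Kuffner, and Young (2017). Probability matching theory (Welch and Peers, 1963; Sun, 1997) requires growing information. For Type 1 censoring with unknown shape, Jeng and Meeker (2000), Emura and Wang (2010), and Yuan, Hong, Escobar, and Meeker (2018) study approximate procedures. Exact results are known for one-parameter problems (Clopper and Pearson, 1934; Garwood, 1936; Balakrishnan, Cramer, and Iliopoulos, 2014). Validity can always be forced by maximizing a tail probability over the nuisance parameter (Buehler, 1957; Li, 2026), but that requires global optimization and says nothing about a posterior.

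For the time-truncated power-law process, Bain and Engelhardt (1980) and Crow (1982) treat the shape and the current intensity by exact conditioning. The mean function at a time other than the truncation time is not a linear function of the natural parameters, so that method does not apply to it. Bar-Lev, Lavi, and Reiser (1992) give Bayesian inference for this quantity. The product-of-gammas posterior used below is known (Oliveira, Colosimo, and Gilardoni, 2012).

Our bound combines two confidence distributions in the manner of Fay, Proschan, and Brittain (2015), who conjectured validity for such combinations from independent samples. Taraldsen (2026) proves validity in the Behrens–Fisher case. Our problem differs because the observed count is also the shape parameter of the second pivot, and our proof is unrelated to his. Hanson and Koopmans (1964) and Barlow and Proschan (1966) introduced the idea, used in Section 5.1, of extending a bound to a class of distributions through concavity.

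We know of no earlier finite-sample coverage theorem for a default posterior of a quantile or failure probability under time censoring with unknown shape.

### 1.4 Overview

Section 2 defines the models and priors. Section 3 gives the main inequality and identifies the priors that satisfy it. Section 4 carries it over to the usual lifetime distributions. Section 5 gives results for a fixed number of units. Section 6 states what remains open. Proofs are in the appendix.

## 2 Review of Models, Priors, and Credible Bounds

### 2.1 Log-Location-Scale Distributions and Type 1 Censoring

Let $n$ independent lifetimes have cdf $F(t)=\Phi[(\log t-\mu)/\sigma]$. We consider the Weibull, lognormal, and loglogistic distributions, for which $\Phi$ is the standard smallest extreme value, normal, or logistic cdf. Write $\phi=\Phi'$ and $h=\phi/(1-\Phi)$.

Units are observed until time $t_c$. The number of failures is $N$, with observed value $r$, and the failure times are $t_1,\dots,t_r$. Put

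$$
a=\frac{\log t_c-\mu}{\sigma},\qquad \beta=\frac1\sigma,\qquad x_i=\log\frac{t_c}{t_i},\qquad S=\sum_{i=1}^r x_i .
$$

The likelihood is proportional to $\beta^r\prod_i\phi(a-\beta x_i)\,[1-\Phi(a)]^{n-r}$. For a time of interest $t_e$, let $x=\log(t_e/t_c)$. Then $F(t_e)=\Phi(\psi)$, where $\psi=a+\beta x$.

### 2.2 Four Default Priors

With $q=h'/h$, the scaled Fisher information elements are

$$
f_{11}=\int_{-\infty}^a q^2\phi\,dz,\qquad f_{12}=\int_{-\infty}^a q(1+zq)\phi\,dz,\qquad f_{22}=\int_{-\infty}^a(1+zq)^2\phi\,dz .
$$

Because $d\mu\,d\sigma=\beta^{-3}\,da\,d\beta$, the first three priors below are those of Tian et al. (2022) in our coordinates.

| Prior | Density with respect to $da\,d\beta$ |
|---|---|
| Flat | $\beta^{-2}$ |
| IJ | $\{f_{11}(f_{11}z_r^2-2f_{12}z_r+f_{22})\}^{1/2}\,\beta^{-2}$ |
| Jeffreys | $(f_{11}f_{22}-f_{12}^2)^{1/2}\,\beta^{-1}$ |
| Hazard | $h(a)\,\beta^{-1}$ |

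As in their simulations, we take $z_r=\Phi^{-1}(r/(2n))$.

The hazard prior is the flat prior multiplied by $\beta h(a)$. Its posterior is therefore obtained by **recoding one survivor as a failure at $t_c$ and using the flat prior**. The Jeffreys and hazard posteriors are proper whenever $1\le r\le n-1$ (Section D.1).

### 2.3 Credible Bounds and Noncoverage

The upper bound for $\psi$ is its $1-\alpha$ posterior quantile, where $0<\alpha<1$. If $N=0$ or $N=n$, the bound is $+\infty$. A *miss* occurs when the true $\psi$ exceeds the bound. Stars denote posterior draws. When a finite bound is reported, a miss is the event $V<\alpha$, where

$$
V=\Pr(\psi^*>\psi\mid\text{data}).
$$

A draw of the $p$ quantile $t_p$ is below $t_e$ exactly when the draw of $F(t_e)$ is above $p$. Hence the lower credible bound for $t_p$ exceeds $t_p$ exactly when there is a miss at $t_e=t_p$. Results for all $t_e$ are thus also results for all quantiles.

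### 2.4 The Few-Failure Limit

Let $G_j$ denote a gamma random variable with shape $j$ and scale 1. Gamma and beta variables appearing in the same formula are independent. Let $\gamma_j$ be the $1-\alpha$ quantile of $G_j$.

When $n\to\infty$ and $nF(t_c)\to M$, each of the three models converges, after rescaling, to a Poisson process on $(0,t_c]$ with mean function $m(t)=M(t/t_c)^\beta$ (Section D.2). In this power-law process, $N$ is Poisson with mean $M$. Given $N=r$, the unordered $\beta x_i$ are independent standard exponential variables, so $\beta S\sim G_r$. The target is $\log m(t_e)=\log M+\beta x$.

The Fisher information for $(M,\beta)$ is $\operatorname{diag}(1/M,\,M/\beta^2)$. The Jeffreys prior is therefore $dM\,d\beta/\beta$, and its posterior is

$$
M^*=G_{r+1},\qquad \beta^*=G_r/S. \tag{1}
$$

## 3 An Exact Coverage Inequality

### 3.1 The Main Result

We treat Poisson and binomial counts together.

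- **Model P.** $N$ is Poisson with mean $e^b$, where $b\in\mathbb R$. Put $B_r=\log G_{r+1}$ and $n=\infty$.
- **Model B.** $N$ is binomial with parameters $n$ and $e^b$, where $b<0$. Let $B_r$ be the logarithm of a $\mathrm{Beta}(r+1,n-r)$ variable.

Let $A$ be a continuously differentiable convex function of $b$ with $A'>0$. For $1\le r<n$, let $U$ be the $1-\alpha$ quantile of

$$
A(B_r)+xG_r/S,
$$

with $S$ held at its observed value. Otherwise let $U=+\infty$.

**Theorem 1.** *In Model P or Model B, suppose that $\beta S\sim G_r$ given $N=r\ge1$. Then, for every $b$, every $\beta>0$, every real $x$, every $\alpha\in(0,1)$, and every integer $1\le r_0<n$,*

$$
\Pr\{A(b)+\beta x>U\mid N\ge r_0\}\le\alpha. \tag{2}
$$

*The conclusion also holds if, given $N=r$, the variable $\beta S$ is stochastically smaller than $G_r$ and $x\ge0$, or stochastically larger than $G_r$ and $x\le0$.*

Model P with $A(b)=b$ shows that **the Jeffreys upper credible bound for $m(t_e)$ is a valid confidence bound for every $t_e$**. Taking $r_0=1$ gives unconditional validity. Taking $r_0=3$ covers the practice of analyzing only data sets with at least three failures. At $x=0$ and $r\ge1$, the bound is Garwood's.

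### 3.2 The Idea of the Proof

The bound used with $r$ failures would be exact for a test stopped at failure $r+1$. With time censoring, however, the number of failures is random and is informative about the target. We pass from the test stopped at failure $r$ to the test stopped at failure $r+1$, one step at a time. An identity for gamma densities shows that the change in noncoverage at each step has a single sign change as a function of $b$. The resulting inequalities telescope to (2).

### 3.3 Which Priors Have the Property

In the power-law process, consider priors $w(M)\beta^{v-1}\,dM\,d\beta$, where $w$ may depend on $r$. The limits of the flat and IJ priors have $v=-1$, with $w(M)=1/M$ and $w(M)=\{1+\log^2(2M/r)\}^{1/2}$, respectively (Section D.4).

**Proposition 1.** *Suppose the posterior is proper for $r\ge r_0\ge1$ and a finite bound is reported only for such $r$.*

*(a) If $v=0$, then $\Pr(\text{miss}\mid N\ge r_0)\to\alpha$ as $x\to\pm\infty$. Thus (2) is sharp for every $M$.*

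*(b) If $v\ne0$, then for every $M$ there is an $x$ with $\Pr(\text{miss}\mid N\ge r_0)>\alpha$. For all large $M$, the unconditional noncoverage also exceeds $\alpha$ for some $x$.*

*(c) If $v=0$ and $w(M)=M^{u-1}$, then $\Pr(\text{miss}\mid N\ge r_0)\le\alpha$ for all $M$ and $x$ if and only if $u\ge1$.*

Among all priors $M^{u-1}\beta^{v-1}$, the Jeffreys prior therefore gives the smallest valid bounds.

## 4 Uniform Coverage for the Weibull, Lognormal, and Loglogistic Distributions

The next result concerns the actual posterior, computed from the full censored likelihood.

**Theorem 2.** *Take any of the three distributions. Fix $\alpha\in(0,1)$, $\bar p<1$, and $r_0\ge1$.*

*(a) With the Jeffreys prior or the hazard prior,*

$$
\limsup_{n\to\infty}\ \sup\ \big[\Pr(\text{miss},\,N\ge r_0)-\alpha\Pr(N\ge r_0)\big]\le0,
$$

*where the supremum is over all $\mu,\sigma,t_c,t_e$ with $F(t_c)\le\bar p$. In particular, $\Pr(\text{miss})\le\alpha+o(1)$ uniformly.*

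*(b) With either of these priors, $\Pr(\text{miss})\to\alpha$ along every sequence with $F(t_c)\le\bar p$ and $nF(t_c)\to\infty$.*

*(c) With the flat prior or the IJ prior, let $nF(t_c)\to M\in(0,\infty)$ and let $t_e=t_p$ for a fixed $p\in(0,1)$. Then, for each $r\ge2$,*

$$
\Pr(\text{miss}\mid N=r)\to\alpha+\frac{\gamma_{r-1}^{\,r-1}e^{-\gamma_{r-1}}}{(r-1)!}>\alpha. \tag{3}
$$

Part (a) places no lower limit on the expected number of failures. Part (b) shows that the guarantee costs nothing in coverage when failures are plentiful. Part (c) shows that (a) is false for the flat and IJ priors. For $\alpha=0.025$, the limits in the setting of part (c) are as follows.

| Number of failures $r$ | 3 | 4 | 5 | 6 | 10 |
|---|---|---|---|---|---|
| Flat or IJ | 0.084 | 0.071 | 0.063 | 0.058 | 0.049 |
| Jeffreys or hazard | 0.025 | 0.025 | 0.025 | 0.025 | 0.025 |

The reason for the difference is that $r$ time-censored failures carry $r$ degrees of freedom for the shape parameter. The flat and IJ priors assign $r-1$, which is the correct number for failure censoring.

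## 5 Guarantees for a Fixed Sample Size

### 5.1 Closed-Form Bounds

Let $W\sim\mathrm{Beta}(r+1,n-r)$, and let $\Lambda(t)=-\log[1-F(t)]$ be the cumulative hazard. Assume $0<F(t_c)<1$.

**Theorem 3.** *Each of the following bounds has noncoverage at most $\alpha$, conditionally on $N\ge r_0$, for all $1\le r_0<n$ and all $\alpha\in(0,1)$.*

*(a) Let $F$ be any continuous lifetime cdf such that $\log F(t)$ is concave in $\log t$, and let $t_e\ge t_c$. Bound $F(t_e)$ above by the $1-\alpha$ quantile of*

$$
W\,(t_e/t_c)^{G_r/S}.
$$

*(b) Let $F$ be Weibull and let $t_e\le t_c$. Bound $\Lambda(t_e)$ above by the $1-\alpha$ quantile of*

$$
-\log(1-W)\,(t_e/t_c)^{G_r/S}.
$$

The class in (a) includes the Weibull, lognormal, loglogistic, Fréchet, and gamma distributions, so one extrapolation bound serves all of them. Together, (a) and (b) give a valid Weibull bound for every $n$, $t_c$, and $t_e$. Both use a power-law comparison for the lower tail, and they can be quite conservative when $F(t_c)$ or $F(t_e)$ is large.

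### 5.2 An Explicit Inequality for the Weibull Posterior

**Theorem 4.** *Use the hazard prior for the Weibull distribution, and put*

$$
M=n\Lambda(t_c),\qquad \kappa=\exp\{(M+\tfrac12)^2/(2n)\}.
$$

*If $t_e\ge t_c$, then $\Pr(\text{miss})\le\kappa\alpha$. For every $t_e$ and every integer $1\le R<n$,*

$$
\Pr(\text{miss})\le\kappa\alpha(1-R/n)^{-R-1}+\Pr(N>R).
$$

With $n=1700$ and $M=6$, we have $\kappa<1.013$. A nominal 95% extrapolation bound then has coverage above 94.9% for every shape parameter and every $t_e\ge t_c$.

### 5.3 Multiple Censoring

Suppose that independent power-law processes with common mean function $m(t)=(t/\eta)^\beta$ are observed until known times $c_1,\dots,c_J$. Let $N$ be the total number of events. Redefine $S$ as the sum, over events, of $\log(c_j/t)$, where $t$ is the event time and $j$ is the process in which it occurs. Fix positive weights $\nu_j$ with sum 1, and put $x=\sum_j\nu_j\log(t_e/c_j)$.

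**Corollary 1.** *Let $U$ be the bound of Model P with $A(b)=b$. Then $U+\sum_j\nu_j\log\nu_j$ is an upper bound for $\log m(t_e)$ with noncoverage at most $\alpha$. For nonrepairable Weibull units with cumulative hazard $m$ and the same censoring times, the noncoverage is at most $\alpha+\frac12\sum_jm(c_j)^2$.*

A natural choice is $\nu_j\propto c_j^{\beta_0}$ for a planning value $\beta_0$. Validity does not depend on that value being correct.

## 6 Concluding Remarks and Areas for Future Research

With time censoring and few failures, a default prior can carry a coverage guarantee even though the shape is unknown. For lower bounds on life, our results support the Jeffreys prior or the simpler rule of adding one failure at the censoring time. They do not conflict with the exactness of the flat prior for complete or failure-censored data.

Three questions remain open.

- **The other direction.** We have no guarantee for upper bounds on life, and hence none for two-sided intervals. The Poisson case $x=0$ already shows that a different posterior is needed.
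- **Finite $n$ for the full posterior.** Exact validity is proved for the power-law process and for the bounds of Theorem 3. For the full Weibull posterior we have only the inflation factors of Theorem 4. For the other two distributions we have no rate in Theorem 2, and we expect slow convergence for the lognormal.
- **Other censoring patterns.** Corollary 1 ignores the shape information in which units fail. An efficient guarantee for multiple censoring, or any guarantee for current-status data, would need a further idea.

# Appendix

## A Overview of the Appendix

Section B proves Theorem 1. Sections C, D, and E use it to prove Proposition 1, Theorem 2, and the results of Section 5.

## B Proof of Theorem 1

### B.1 Reduction to a Sequence of Functions

Let $P_r(b)=\Pr(N=r)$, and let $w_r$ be the density of $B_r$. In both models, for $1\le r<n$,

$$
\Pr(B_r>b)=\Pr(N\le r),\qquad w_{r-1}=rP_r,\qquad P_r'=w_{r-1}-w_r. \tag{4}
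$$

Also, $P_r$ tends to zero at both ends of the parameter interval. Integrals over $b$ with omitted limits run to the ends of that interval.

Let $b_0$ be the true value of $b$, and fix $z=A(b_0)+\beta x$. For real $\rho$, define

$$
H_r(b;\rho)=\Pr\{A(b)+\rho G_r>z\}.
$$

As a function of $\rho$, the integral $\int w_r(b)H_r(b;\rho)\,db$ is the cdf of $[z-A(B_r)]/G_r$. This variable has a continuous distribution whose support is an interval. There is therefore a unique $\rho_r$ such that $H_r(b):=H_r(b;\rho_r)$ satisfies

$$
\int w_rH_r\,db=\alpha. \tag{5}
$$

Given $N=r$, the event $z>U$ says that this cdf is less than $\alpha$ at $x/S$. Thus

$$
z>U\iff x/S<\rho_r\iff A(b_0)+\rho_r\,\beta S>z .
$$

It follows that

$$
\Pr(\text{miss}\mid N=r)=H_r(b_0). \tag{6}
$$

With $z$ fixed, the set of $\alpha$ for which some $\rho_r$ is zero is countable. The miss event increases with $\alpha$, so it suffices to prove (2) outside that set. We therefore assume that every $\rho_r$ is nonzero. Each $H_r$ is then nondecreasing and locally absolutely continuous.

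### B.2 A Single Sign Change

**Lemma 1.** *Let $r\ge2$, and let $\rho,\rho'$ be nonzero. Define*

$$
D(b)=\partial_bH_r(b;\rho)+r\,[H_r(b;\rho)-H_{r-1}(b;\rho')].
$$

*There is a point $b_*$, possibly an endpoint, such that $D\le0$ almost everywhere to its left and $D\ge0$ almost everywhere to its right.*

*Proof.* Put $k=z-A(b)$, which is strictly decreasing in $b$, and disregard the point where $k=0$. The density of $uG_r$ at $k$ is

$$
f_u(k)=\mathbf 1\{ku>0\}\,\frac{|k|^{r-1}e^{-k/u}}{(r-1)!\,|u|^r}.
$$

Write $g_r$ for the density of $G_r$. For $y>0$, we have

$$
\Pr(G_r>y)-\Pr(G_{r-1}>y)=g_r(y),\qquad y\,g_{r-1}(y)=(r-1)g_r(y).
$$

For either sign of $u$ and $k$, these identities give

$$
\partial_bH_r(b;u)=A'(b)f_u(k),
$$

$$
H_r(b;u)-H_{r-1}(b;u)=u f_u(k),
$$

$$
\partial_uH_{r-1}(b;u)=(r-1)f_u(k).
$$

Since $k\neq0$, the function $H_{r-1}(b;u)$ is continuous at $u=0$. Consequently,

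$$
D(b)=[A'(b)+r\rho]\,f_\rho(k)-r(r-1)\int_\rho^{\rho'}f_u(k)\,du, \tag{7}
$$

where the integral is oriented.

On the interval of $b$ where $k\rho>0$, divide by $f_\rho(k)$ to get

$$
\frac{D(b)}{f_\rho(k)}=A'(b)+r\rho-r(r-1)\int_\rho^{\rho'}\mathbf 1\{u\rho>0\}\Big(\frac{\rho}{u}\Big)^{r}\exp\Big\{k\,\frac{u-\rho}{u\rho}\Big\}\,du .
$$

Wherever the integrand is nonzero, the coefficient of $k$ has the sign of $\rho'-\rho$. For either orientation, the integral is therefore nondecreasing in $k$, and hence nonincreasing in $b$. Because $A'$ is nondecreasing, $D/f_\rho$ is nondecreasing on this interval.

On the interval where $k\rho<0$, only the integral in (7) remains, and it vanishes unless $\rho\rho'<0$.

- If $\rho>0$, this interval lies to the right of the first. The integral is nonpositive, so $D\ge0$ there.
- If $\rho<0$, this interval lies to the left of the first. The integral is nonnegative, so $D\le0$ there.

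In both cases $D$ has the stated sign pattern. ∎

### B.3 Telescoping

For $2\le r<n$, define

$$
\Delta(b)=\int_b\big(w_rH_r-w_{r-1}H_{r-1}\big)\,db'-P_r(b)H_r(b).
$$

By (5), $\Delta$ tends to zero at both ends of the parameter interval. By (4),

$$
\Delta'=-P_r\,[H_r'+r(H_r-H_{r-1})].
$$

Lemma 1 shows that $\Delta$ is first nondecreasing and then nonincreasing. Hence $\Delta\ge0$.

Put $Q_r(b)=\int_b w_r(H_r-\alpha)\,db'$. Since $\int_b(w_r-w_{r-1})\,db'=P_r(b)$, the inequality $\Delta\ge0$ is equivalent to

$$
P_r(H_r-\alpha)\le Q_r-Q_{r-1}. \tag{8}
$$

To start the sum, note that $H_{r_0}$ is nondecreasing and has mean $\alpha$ under $w_{r_0}$. This gives both $Q_{r_0}\ge0$ and $Q_{r_0}\ge(H_{r_0}-\alpha)\Pr(N\le r_0)$. Whatever the sign of $H_{r_0}-\alpha$, it follows that

$$
P_{r_0}(H_{r_0}-\alpha)\le Q_{r_0}.
$$

Adding (8) for successive indices and using (5), we obtain, for $r_0\le r<n$,

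$$
\sum_{j=r_0}^rP_j(H_j-\alpha)\le Q_r=\int^{b}w_r(\alpha-H_r)\,db'\le\alpha\Pr(N>r).
$$

Therefore $\sum_{j=r_0}^rP_jH_j\le\alpha\Pr(N\ge r_0)$. Evaluate at $b_0$, and take $r=n-1$ in Model B or $r\to\infty$ in Model P. By (6), this proves (2).

Finally, for fixed $r$, the bound $U$ is nonincreasing in $S$ when $x\ge0$ and nondecreasing in $S$ when $x\le0$. The stated stochastic orderings can thus only reduce each conditional miss probability. ∎

## C Proof of Proposition 1

Under the posterior, $M^*$ and $\beta^*=G_{r+v}/S$ are independent, and

$$
V=\Pr\{\log(M^*/M)+x(\beta^*-\beta)>0\mid\text{data}\}.
$$

As $x\to+\infty$, $V$ tends to $\Pr(G_{r+v}>\beta S\mid S)$. As $x\to-\infty$, it tends to one minus this quantity.

Given $N=r$, we have $\beta S\sim G_r$. The conditional miss probability therefore tends to $\Pr(G_r>\gamma_{r+v})$ as $x\to+\infty$. As $x\to-\infty$, it tends to the probability that $G_r$ is below the $\alpha$ quantile of $G_{r+v}$.

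Both limits equal $\alpha$ if $v=0$, which proves (a) by dominated convergence.

The first limit exceeds $\alpha$ for every $r$ if $v<0$, and the second does so if $v>0$. This proves the conditional statement in (b). Let $\epsilon>0$ be the excess at $r=r_0$. The limiting unconditional noncoverage is at least

$$
\alpha+\epsilon\Pr(N=r_0)-\alpha\Pr(N<r_0),
$$

which exceeds $\alpha$ for large $M$.

For (c), $M^*=G_{r+u}$. If $u\ge1$, the bound is at least the Jeffreys bound, so Theorem 1 applies. If $u<1$, take $x=0$ and let $M$ decrease to $\gamma_{r+u}$. A miss occurs whenever $r_0\le N\le r$. At $M=\gamma_{r+u}$, this event has probability

$$
\Pr(G_{r+1}>M)-\Pr(N<r_0)\ \ge\ \alpha+\Pr(M-1<G_{r+u}\le M)\Pr(G_{1-u}>1)-\Pr(N<r_0).
$$

As $r\to\infty$, we have $M=r+O(r^{1/2})$. By Stirling's formula, the middle term on the right has exact order $r^{-1/2}$. The last term is exponentially small. The noncoverage therefore exceeds $\alpha$ for large $r$. ∎

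## D Proof of Theorem 2

### D.1 Preliminaries

Let $\ell=\log\phi$. For all three distributions, $\ell$ and $\log(1-\Phi)$ are concave, $h$ is increasing, and $q=\ell'+h$ is positive.

| Distribution | $\ell'(z)$ | $\ell''(z)$ | $q(z)$ |
|---|---|---|---|
| Weibull | $1-e^z$ | $-e^z$ | $1$ |
| Lognormal | $-z$ | $-1$ | $h(z)-z$ |
| Loglogistic | $1-2\Phi(z)$ | $-2\phi(z)$ | $1-\Phi(z)$ |

**The lower tail.** For a sequence $a_n\to-\infty$, put $\lambda_n=\ell'(a_n)$, which tends to 1 or $\infty$. Define

$$
L_n(u)=\ell(a_n+u/\lambda_n)-\ell(a_n),\qquad K_n(u)=\log[1-\Phi(a_n+u/\lambda_n)],
$$

$$
q_n(u)=q(a_n+u/\lambda_n)/\lambda_n .
$$

Then $L_n(0)=0$ and $L_n'(0)=1$. Concavity and the table give, for every fixed $u_0$,

$$
L_n(u)\le u,\qquad \sup_{u\le u_0}|L_n''(u)|\to0,\qquad q_n(u)\to1,\qquad q_n(u)\le C(1+|u|). \tag{9}
$$

The convergence of $q_n$ is locally uniform. In particular $L_n(u)\to u$, and dominated convergence gives, locally uniformly in $s$,

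$$
\Phi(a_n+s/\lambda_n)=\frac{\phi(a_n)}{\lambda_n}\int_{-\infty}^se^{L_n(u)}du\ \sim\ \frac{\phi(a_n)}{\lambda_n}\,e^s. \tag{10}
$$

**The two priors.** Write the prior as $\omega(a)h(a)/\beta$. For the hazard prior, $\omega=1$.

For the Jeffreys prior, replacing $1+zq$ by $1+(z-a_n)q$ leaves the information determinant unchanged. Thus, at $a=a_n$,

$$
f_{11}f_{22}-f_{12}^2=\phi(a_n)^2\det\int_{-\infty}^0\begin{pmatrix}q_n\\1+uq_n\end{pmatrix}\begin{pmatrix}q_n\\1+uq_n\end{pmatrix}^{\!\top}e^{L_n}\,du .
$$

By (9), the matrix integral tends to the identity. Hence $\omega(a)\to1$ as $a\to-\infty$. The function $\omega$ is positive and continuous. It is also bounded, because the complete-data information is finite and $h$ is increasing.

**Propriety.** For $1\le r\le n-1$, we have $\omega h(1-\Phi)^{n-r}\le C\phi$. Also,

$$
\int_0^\infty\beta^{r-1}\prod_i\phi(a-\beta x_i)\,d\beta\le Cx_1^{-r}\int_{-\infty}^a(a-z)^{r-1}\phi(z)\,dz\le C'(1+|a|)^{r-1}.
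$$

Since $\phi$ has all moments, the posterior is proper.

**Local coordinates.** To prove (a) and (b), it suffices to consider an arbitrary sequence of true parameters and times, and to pass to subsequences. We may assume that $a_n$ converges in $[-\infty,\infty)$ and that $m_n=n\Phi(a_n)$ converges in $[0,\infty]$. If $a_n$ has a finite limit, define $L_n$ and $K_n$ with $\lambda_n=1$.

Write $a^*=a_n+s/\lambda_n$, $\beta^*=\tau\beta$, and $\xi_i=\lambda_n\beta x_i$. The posterior density of $(s,\tau)$ is proportional to $\omega(a_n+s/\lambda_n)\exp Z_n(s,\tau)$, where

$$
Z_n=(r-1)\log\tau+\sum_{i=1}^rL_n(s-\tau\xi_i)+L_n(s)+(n-r-1)K_n(s). \tag{11}
$$

This function is concave for $1\le r\le n-1$.

The quantity $V=V_n$ is the posterior probability of the half-plane $d_n\cdot(s,\tau-1)>0$, where $d_n$ is the unit vector proportional to $(1,\lambda_n\beta x)$. We may assume that $d_n\to d=(d_1,d_2)$, with $d_1\ge0$.

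### D.2 A Bounded Expected Number of Failures

If $m_n\to0$, then $\Pr(N\ge1)\to0$ and there is nothing to prove. Suppose that $m_n\to M\in(0,\infty)$, so that $a_n\to-\infty$.

Given $N=r$, the unordered $\xi_i$ are independent with density proportional to $e^{L_n(-\xi)}$ on $(0,\infty)$. By (9) and Scheffé's lemma, $(N,\xi_1,\dots,\xi_N)$ converges in total variation to a Poisson($M$) number of standard exponential variables.

Fix $r\ge1$ and the $\xi_i$. By (10), $nK_n(s)\to-Me^s$. The chords of $-Me^s$ become arbitrarily steep, and $K_n$ is concave and nonpositive. For any $c>0$ there is therefore a constant $C$ such that, for large $n$,

$$
(n-r-1)K_n(s)\le C-c\max(s,0)\qquad\text{for all }s. \tag{12}
$$

Taking $c=r+2$ and using $L_n(u)\le u$ gives an integrable envelope for $e^{Z_n}$. Its pointwise limit is

$$
\tau^{r-1}e^{-\tau\sum\xi_i}\ e^{(r+1)s-Me^s}.
$$

The posterior thus converges in total variation to the law of $\big(\log(G_{r+1}/M),\,G_r/\sum\xi_i\big)$, which is (1). Consequently $V_n$ converges, at each fixed data value, to the limiting posterior probability $V_\infty$ of $d\cdot(s,\tau-1)>0$.

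If $d_1>0$, apply Theorem 1 with $\beta=1$, $x=d_2/d_1$, and levels decreasing to $\alpha$. This gives

$$
\Pr(V_\infty\le\alpha,\ N\ge r_0)\le\alpha\Pr(N\ge r_0).
$$

If $d_1=0$, then $V_\infty$ is uniform given $N=r$, and the same inequality holds. Total variation convergence of the data and the reverse Fatou lemma now give (a) along this sequence.

### D.3 A Diverging Expected Number of Failures

Suppose that $m_n\to\infty$. Then $\Pr(r_0\le N\le n-1)\to1$. The log-likelihood is

$$
\mathcal L_n(s,\tau)=N\log\tau+\sum_iL_n(s-\tau\xi_i)+(n-N)K_n(s).
$$

We claim that, for some positive definite matrix $I$,

$$
Y_n:=m_n^{-1/2}\nabla\mathcal L_n(0,1)\Rightarrow\mathcal N(0,I),\qquad -m_n^{-1}\nabla^2\mathcal L_n\to I. \tag{13}
$$

The second limit is in probability, uniformly on each ball of radius $Cm_n^{-1/2}$ about $(0,1)$.

The score is a sum of $n$ independent centered vectors. A failure contributes $\big(L_n'(-\xi),\,1-\xi L_n'(-\xi)\big)$, and a survivor contributes $(K_n'(0),0)$.

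*Case $a_n\to a_\infty>-\infty$.* On every left half-line, $\ell'$ and $\ell''$ grow at most linearly, $\ell''$ is uniformly continuous, and $\phi$ has all moments. Lyapunov's theorem and the law of large numbers give (13). Here $I$ is the Fisher information per unit at $a_\infty$, divided by $\Phi(a_\infty)$.

*Case $a_n\to-\infty$.* By (9), $|L_n'(-\xi)-1|\le\epsilon_n\xi$ with $\epsilon_n\to0$. The density of $\xi$ is at most $Ce^{-\xi}$ and tends to $e^{-\xi}$. By (9) and (10),

$$
K_n'(0)\sim-m_n/n,\qquad K_n''(s)\sim-(m_n/n)e^s,
$$

locally uniformly in $s$. For standard exponential $\xi$, the vector $(1,1-\xi)$ has identity second-moment matrix. The score therefore has covariance $m_n(I+o(1))$, with $I$ the identity. The sum of its third absolute moments is $O(m_n)$, so Lyapunov's theorem applies.

In the Hessian, the terms involving $L_n''$ are $o(1)\sum_i(1+\xi_i^2)=o_P(m_n)$. The two remaining diagonal terms, $(n-N)K_n''(s)$ and $-N/\tau^2$, are each $-m_n(1+o_P(1))$. This proves (13).

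Now put $y=m_n^{1/2}(s,\tau-1)$. The difference $Z_n-\mathcal L_n=-\log\tau+L_n(s)-K_n(s)$ varies by $o(1)$ on bounded sets of $y$. Hence, uniformly on such sets,

$$
Z_n(y)-Z_n(0)=y^\top Y_n-\tfrac12y^\top Iy+o_P(1).
$$

We control the tails by the usual concavity argument (see Hjort and Pollard, 1993). Given $\epsilon>0$, choose $R$ so that, for large $n$ and with probability at least $1-\epsilon$, the left side is at most $-R$ on the sphere $|y|=R$. By concavity, it is then at most $-|y|$ everywhere outside that sphere.

The factor $\omega$ is bounded and tends to a positive constant on bounded sets of $y$. The posterior of $y$ is therefore within $o_P(1)$ of $\mathcal N(I^{-1}Y_n,I^{-1})$ in total variation. Thus

$$
V_n=\Phi_{\rm norm}\!\left(\frac{d^\top I^{-1}Y_n}{(d^\top I^{-1}d)^{1/2}}\right)+o_P(1),
$$

which converges in distribution to a uniform variable. This proves (b) and completes the proof of (a).

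### D.4 The Flat and IJ Priors

Fix $r\ge2$ and work as in Section D.2. The posterior is now proportional to

$$
\pi_n(s)\,\tau^{r-2}\exp\Big\{\sum_iL_n(s-\tau\xi_i)+(n-r)K_n(s)\Big\}.
$$

For the flat prior, $\pi_n=1$. For the IJ prior,

$$
\pi_n(s)^2=\int_{-\infty}^sq_n^2e^{L_n}du\ \int_{-\infty}^s[1+(u-s_n)q_n]^2e^{L_n}du,
$$

where $s_n=\lambda_n(z_r-a_n)$. By (10), $s_n\to s_\infty=\log(r/(2M))$. By (9),

$$
\pi_n(s)\to e^s\{1+(s-s_\infty)^2\}^{1/2},\qquad \pi_n(s)\le Ce^{2\max(s,0)}.
$$

Inequality (12) again supplies an integrable envelope. In the limit, $\tau$ has the law of $G_{r-1}/\sum\xi_i$.

For $t_e=t_p$, we have $\lambda_n\beta x=\lambda_n[\Phi^{-1}(p)-a_n]\to\infty$, so $d=(0,1)$. Hence $V_\infty=\Pr(G_{r-1}>\sum\xi_i\mid\xi)$. Since $\sum\xi_i\sim G_r$ in the limit, the miss probability tends to $\Pr(G_r>\gamma_{r-1})$, which equals (3).

For the Jeffreys and hazard priors, Section D.2 with $d=(0,1)$ gives the limit $\alpha$ shown in the table of Section 4. ∎

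## E Proofs of the Results in Section 5

### E.1 Theorem 3

Use Model B with $b=\log F(t_c)$.

For (a), let $\beta$ be a supergradient of $y\mapsto\log F(e^y)$ at $\log t_c$. Then

$$
F(t)\le F(t_c)(t/t_c)^\beta\qquad\text{for all }t>0,
$$

and $\beta>0$ because $F(t_c)<1$. This gives $\log F(t_e)\le b+\beta x$. It also gives $\Pr(\beta x_i>y\mid\text{failure})\le e^{-y}$ for $y\ge0$. Given $N=r$, the unordered $x_i$ are independent, so $\beta S$ is stochastically smaller than $G_r$. Apply Theorem 1 with $A(b)=b$ and $x\ge0$.

For (b), let $\beta$ be the Weibull shape parameter and take

$$
A(b)=\log[-\log(1-e^b)]=\log\sum_{j\ge1}e^{jb}/j .
$$

This function is smooth, increasing, and convex, and $\log\Lambda(t_e)=A(b)+\beta x$. With $\Lambda=\Lambda(t_c)$, concavity of $1-e^{-t}$ gives

$$
\Pr(\beta x_i>y\mid\text{failure})=\frac{1-\exp(-\Lambda e^{-y})}{1-e^{-\Lambda}}\ge e^{-y}.
$$

Thus $\beta S$ is stochastically larger than $G_r$. Apply Theorem 1 with $x\le0$. ∎

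### E.2 Theorem 4

Put $\Lambda=e^a$ and $T(\beta)=n-r+\sum_ie^{-\beta x_i}$. The function $T$ is decreasing and takes values in $[n-r,n]$.

We first compare the Weibull data with a power-law process having $M=n\Lambda$ and the same $\beta$. For $r\le n$, the ratio of their densities is

$$
e^{\Lambda[n-T(\beta)]}\prod_{j=0}^{r-1}\Big(1-\frac jn\Big)\le\exp\Big\{\frac{r(2M+1-r)}{2n}\Big\}\le\kappa. \tag{14}
$$

We next compare the posteriors. Under the hazard prior, the posterior density of $(\Lambda,\beta)$ is proportional to

$$
\Lambda^r\beta^{r-1}e^{-\beta S-\Lambda T(\beta)}.
$$

Replacing $T(\beta)$ by $n$ gives (1). Let $V$ and $V_0$ be the probabilities of $\psi^*>\psi$ under these two posteriors.

Under the Weibull posterior, the marginal density of $\beta^*$ is that of $G_r/S$ multiplied by a constant times the increasing function $T(\beta)^{-r-1}$. Hence $\beta^*$ is stochastically larger than $G_r/S$. Given $\beta^*$, we have $\Lambda^*=G_{r+1}/T(\beta^*)\ge G_{r+1}/n$. If $x\ge0$, it follows that $V\ge V_0$. A miss then implies $V_0<\alpha$. Theorem 1 and (14) bound the probability of this event by $\kappa\alpha$.

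For general $x$, the unnormalized Weibull posterior density is at least that of (1). Its normalizing constant is at most $(1-r/n)^{-r-1}$ times as large. Thus $V\ge(1-r/n)^{r+1}V_0$. A miss with $N\le R$ implies $V_0<\alpha(1-R/n)^{-R-1}$. Theorem 1 and (14) give the second inequality, which is trivial if this level is at least 1. ∎

### E.3 Corollary 1

The total count is Poisson with mean $M=\sum_jm(c_j)$. Given the counts in the individual processes, the variables $\beta\log(c_j/t)$ are independent standard exponentials. Hence $\beta S\sim G_r$ given $N=r$, and Theorem 1 shows that $U$ is a valid bound for $\log M+\beta x$.

By Jensen's inequality, $\log M\ge\sum_j\nu_j\log[m(c_j)/\nu_j]$. Since $\log m(c_j)=\log m(t_e)-\beta\log(t_e/c_j)$, this rearranges to

$$
\log m(t_e)\le\log M+\beta x+\sum_j\nu_j\log\nu_j,
$$

which proves the first statement.

The first event of each process is a Weibull lifetime. The two data sets agree unless some process has at least two events before its censoring time. That event has probability at most $\frac12\sum_jm(c_j)^2$. ∎
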